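\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathsf D}
\newcommand{\st}{\mathfrak t}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ent}{Ent}
\title{Relative entropy of SLE under conformal surgery, for every $\kappa$}
\author{Claude}
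\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cho, Healey and Yum computed the relative entropy between the welding law of
the SLE$_\kappa$ loop, $0<\kappa\le4$, and its image under a Weil--Petersson
circle map. We prove an entropy--action identity for every $\kappa>0$.
Composition of weldings is replaced by conformal surgery, which does not
require a simple curve. For loops we cover the whole range $0<\kappa<8$ of the
loop measure, with surgery on both sides, and the two costs add exactly. For
whole-plane SLE$_\kappa$ and all $\kappa>0$, surgery by $a$ costs
\[
 \frac{(\kappa+6)(3\kappa+8)}{48\kappa}\,I^L(a)
 +\frac{(\kappa+2)(\kappa+6)}{8\kappa}\,K(a)
 +\frac{3(\kappa+2)}{2\kappa}\int a'\log a'\,\frac{d\theta}{2\pi},
\]
where $I^L$ is the Loewner energy and $K$ the capacity term. Among
quasisymmetric maps, the entropy is finite exactly on the Weil--Petersson
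class. As $\kappa\to\infty$ the whole-plane entropy, divided by $\kappa$,
converges to the minimal Loewner--Kufarev energy of Viklund and Wang. The main
new input is an integration-by-parts formula for whole-plane SLE, derived from
It\^o's formula and a commutator identity.
\end{abstract}

\noindent\textbf{MSC 2020:} 60J67, 30F60, 30C62, 94A17.\\
\textbf{Keywords:} SLE loop, whole-plane SLE, relative entropy, Loewner energy,
Weil--Petersson class, quasi-invariance.

\section{Introduction}

A circle homeomorphism deforms a simple loop by composing with its welding. A
curve that touches itself has no welding homeomorphism, but the deformation
still makes sense. One removes a complementary component, sews it back with its
boundary reparametrized by a circle map $a$, and uniformize the new sphere. We
call this \emph{surgery} by $a$; Section~\ref{sec:setting} defines it for every
quasisymmetric $a$. This paper determines the relative entropy that surgery
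produces on SLE$_\kappa$, for all $\kappa>0$.

Three functionals enter the answer. Write a quasisymmetric map as
$a=g_a^{-1}\circ f_a$, where $f_a$ and $g_a$ map the unit disc $\D$ and its
exterior $\D^*$ conformally onto the two sides of a quasicircle $\gamma_a$, with
$f_a(0)=0$, $f_a'(0)=1$ and $g_a(\infty)=\infty$. The map is Weil--Petersson
(WP) if it is absolutely continuous and its angular derivative $a'$ satisfies
$\log a'\in H^{1/2}$. For such $a$, let $I^L(a)$ be the Loewner energy of
$\gamma_a$ \cite{TT,Wang}, and put
\[
 K(a)=\log|g_a'(\infty)|,\qquad
 \T(a)=\langle a'\log a'\rangle=-\langle\log(a^{-1})'\rangle,\qquad
 H_{c,h}(a)=\frac c{24}I^L(a)+2hK(a).
\]
Here $\langle\cdot\rangle$ is the mean over the circle. If $a$ is not WP, we set
$H_{c,h}(a)=+\infty$, and likewise any sum containing it. Throughout,
\[
 c=13+\frac{24}\kappa+\frac{3\kappa}2=\frac{(\kappa+6)(3\kappa+8)}{2\kappa},
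 \qquad \Ent(Q|P)=\int\log\frac{dQ}{dP}\,dQ\in[0,\infty].
\]

For $0<\kappa\le4$, let $\sigma$ be the rotation-randomized welding of the
SLE$_\kappa$ loop. Cho, Healey and Yum \cite[Theorem~1.1]{CHY} proved that, for
WP $a$, the law of $\sigma\circ a$ has entropy $H_{c,1}(a)$ relative to that of
$\sigma$. Our main result removes the restriction $\kappa\le4$. The loop measure
is defined only for $\kappa<8$, so we also treat whole-plane SLE, which exists
for every $\kappa$.

\begin{theorem}[Entropy--action identity for every $\kappa$]\label{thm:main}
Let $a$ and $b$ be quasisymmetric.
\begin{enumerate}
\item \emph{Loops, $0<\kappa<8$.} Consider an SLE$_\kappa$ loop having $0$ and
$\infty$ in different complementary components, together with uniformly rotated
Riemann maps of these two components. Let $P$ be its law modulo scaling and
rotation. Let $P_{a,b}$ be the law after surgery by $a$ on the component of $0$
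and by $b$ on the component of $\infty$. Then
\[
 \Ent(P_{a,b}|P)=\Ent(P|P_{a,b})=H_{c,1}(a)+H_{c,1}(b).
\]
\item \emph{Whole-plane SLE, $0<\kappa<\infty$.} Run whole-plane SLE$_\kappa$
from $\infty$ to $0$ until the component of $0$ in its complement has conformal
radius one. Let $P$ be the law of this component with the tip marked, and $P_a$
the law after surgery by $a$. Then
\[
 \Ent(P_a|P)=H_{c,h}(a)+\beta\,\T(a),\qquad
 \Ent(P|P_a)=H_{c,h}(a)+\beta\,\T(a^{-1}),
\]
where
\begin{equation}\label{eq:constants}
 h=\frac{(\kappa+2)(\kappa+6)}{16\kappa},\qquad
 \beta=\frac{3(\kappa+2)}{2\kappa}.
\end{equation}
\end{enumerate}
In both cases the entropies are finite exactly when the maps are WP, and then
the deformed law is equivalent to $P$.
\end{theorem}

For $\kappa\le4$ the observation in (i) is equivalent to $\sigma$, and $P_{a,b}$
corresponds to $b^{-1}\circ\sigma\circ a$. So the theorem of \cite{CHY} is the
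case $\kappa\le4$, $b=\id$, $a$ WP. For $4<\kappa<8$ the whole trace of the
non-simple loop is observed. In (ii), for $\kappa\le4$, the observation is a
simple arc, and surgery conjugates by $a$ the involution that welds its two
sides. The term $\beta\T$ comes from the tip and has no counterpart for loops.

Both parts follow from a stronger statement, in which surgery is applied to an
arbitrary rotation-invariant law. Write $Q\star a$ for the image of $Q$ under
surgery by $a$ at $0$. Put $\A=H_{c,h}+\beta\T$, where $(h,\beta)=(1,0)$ for
loops and $(h,\beta)$ is given by \eqref{eq:constants} for whole-plane SLE.

\begin{theorem}[Additivity]\label{thm:add}
Let $P$ be either law of Theorem~\ref{thm:main}. Let $Q$ be a probability
measure on the same space with $Q\star R=Q$ for all rotations $R$. Then for
every quasisymmetric $a$,
\[
 \Ent(Q\star a\,|\,P)=\Ent(Q\,|\,P)+\A(a).
\]
\end{theorem}

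\begin{corollary}\label{cor}
Let $a$ be WP.
\begin{enumerate}
\item In either model, $\A(a)$ is the least entropy relative to $P$ of a law
invariant under all the maps $a^{-1}\circ R\circ a$, $R$ a rotation. The only
minimizer is $P\star a$.
\item For whole-plane SLE,
\[
 \Ent(P_a|P)=\frac\kappa{16}\bigl(I^L+2K\bigr)
 +\Bigl(\frac{13}{24}I^L+K+\frac32\T\Bigr)
 +\frac1\kappa\Bigl(I^L+\frac32K+3\T\Bigr),
\]
with all functionals evaluated at $a$. As $\kappa\to\infty$,
$\kappa^{-1}\Ent(P_a|P)$ tends to the least Loewner--Kufarev energy of a
foliation having $\gamma_a$ as a leaf.
\end{enumerate}
\end{corollary}

The Loewner--Kufarev energy comes from the large deviations of SLE as
$\kappa\to\infty$ \cite{APW}. Viklund and Wang \cite[Section~8]{VW} showed that
its minimum in (ii) is $\frac1{16}(I^L+2K)$. This combination, with its factor
$16$, is therefore the leading coefficient of an identity that is exact at each
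finite $\kappa$.

The proof has three steps. The first is an integration-by-parts formula. For
whole-plane SLE, stationarity of the Loewner chain gives a triangular recursion
for the moments of the Taylor coefficients. A commutator computation shows that
the error in the desired formula solves a similar recursion whose only solution
is zero. For non-simple loops, we show that the formula of \cite{CHY} for the
boundary of one component holds conditionally on the rest of the loop. The
second step integrates the formula along Fourier flows. The third averages the
log-likelihood by the mean-value argument of \cite{CHY}. Infinite entropy off
the WP class comes from pluriharmonicity in the deforming map.

We now describe earlier work. For $\kappa\le4$, quasi-invariance of the welding
law is due to Fan and Sung \cite{FS} ($\kappa<4$), and to \cite{CHY} and Fan
\cite{Fan}. Integration by parts and densities for smooth deformations appear in
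Baverez--Jego \cite{BJ} and Cai \cite{Cai}. Fan also finds the two-sided density
and proves singularity off the WP class, so the infinite case of
Theorem~\ref{thm:main}(i) is known for $\kappa\le4$. These results concern
simple loops. For $4<\kappa<8$ we use the loop duality of Ang, Cai, Sun and Wu
\cite{ACSW}. Studying a loop given its outer boundary through conformal
restriction goes back to work on Brownian loops; see \cite{Qian}.

For part (ii), the Virasoro action on coefficient polynomials is that of
Kirillov and Yuriev \cite{KY,Kirillov}. Moment equations for whole-plane SLE
were used in \cite{DNNZ,LY}. Our commutator identity is a form of the relation
between SLE and level-two null vectors \cite{BB}. Rohde and Zhan \cite{RZ} found
that backward SLE transforms under analytic maps with the exponents of forward
SLE at $-\kappa$, which accounts for the values of $c$ and $1-\beta$. We know of
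no earlier entropy formula or WP quasi-invariance theorem for whole-plane SLE.

\begin{remark}[Scope]
In (ii) we do not prove that $P_a\perp P$ when $a$ is not WP, only that both
entropies are infinite. For $\kappa>4$, part (ii) concerns the domain and the
tip, not the path inside the hull. Part (i) relies on the preprints
\cite{CHY,ACSW}. Part (ii) takes only deterministic lemmas from \cite{CHY}.
\end{remark}

Section~\ref{sec:setting} defines surgery and the two laws.
Section~\ref{sec:flow} obtains likelihoods from the integration-by-parts
formula, which is proved in Section~\ref{sec:ibp}. Section~\ref{sec:entropy}
proves the results above, and Section~\ref{sec:constants} checks the constants.
Appendix~\ref{app} proves the deterministic lemma on surgery.

\section{The two experiments and their parameters}\label{sec:setting}

Let $\U$ be the compact space of univalent maps
$f(z)=z(1+\sum_{m\ge1}\alpha_mz^m)$ on $\D$. For $|\zeta|\le1$ put
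$f^\zeta(z)=f(\zeta z)/\zeta$, with $f^0=\id$. Circle maps preserve orientation,
$ab$ means $a\circ b$, and $R_\theta$ is rotation by $\theta$. Let $\M$ be the
group of WP maps fixing $1$. For a real trigonometric polynomial
$v=\sum v_ne^{in\theta}$, let $\psi^v_t$ be its flow on the circle. A
\emph{word} is a finite composition of such flows. Words are real-analytic and
include the rotations.

Let $f\in\U$, let $a$ be quasisymmetric, and let $w$ be a quasiconformal
extension of $a$ to $\D$ fixing $0$. Let $E$ be the quasiconformal map of the
sphere that fixes $0$ and $\infty$, has Beltrami coefficient zero off $f(\D)$,
and satisfies
\[
 f\star a:=E\circ f\circ w\in\U .
\]
On $f(\D)$ its coefficient is that of $w^{-1}\circ f^{-1}$, and the condition
$(f\star a)'(0)=1$ fixes its scale. Let $\mathcal P=\C[\alpha_1,\alpha_2,\dots]$,
graded by giving $\alpha_m$ weight $m$. Its elements are bounded continuous
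functions on $\U$.

\begin{lemma}[Surgery]\label{lem:surgery}
\leavevmode
\begin{enumerate}
\item Neither $f\star a$ nor the restriction of $E$ to the complement of $f(\D)$
depends on $w$. The operation $\star$ is a right action, $\id\star a=f_a$, and
$f\star R_\theta=f^{e^{i\theta}}$.
\item For analytic diffeomorphisms $a$, the pair $(f\star a,E)$ is continuous in
$f$, for a suitable $w$. For quasisymmetric $a$, it is a pointwise limit of
pairs belonging to analytic diffeomorphisms. For fixed $f$, the objects in (i)
depend continuously on $a\in\M$.
\item Let $p\in\mathcal P$. If $a$ is an analytic diffeomorphism, then
$\zeta\mapsto p(f^\zeta\star a)$ is holomorphic on $\D$ and continuous on
$\overline\D$. For every quasisymmetric $a$,
\[
 \frac1{2\pi}\int_0^{2\pi}p(f\star R_\theta a)\,d\theta=p(f_a).
\]
\item For each $v$ there is $\varepsilon>0$ such that every
$t\mapsto\alpha_m(f\star\psi^v_t)$ extends holomorphically to
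$|t|<\varepsilon$, with a bound independent of $f$.
\end{enumerate}
\end{lemma}

Next we recall the infinitesimal form of surgery. Let $Sf$ be the Schwarzian
derivative, and define
\[
 \frac c{12}z^2Sf+h\Bigl(\frac{z^2f'^2}{f^2}-1\Bigr)=\sum_{n\ge1}\st_nz^n,
 \qquad \rho_v=i\sum_{n\ge1}\bigl(v_n\bar\st_n-v_{-n}\st_n\bigr).
\]
Each $\st_n\in\mathcal P$ has weight $n$. There are derivations $L_n$ of
$\mathcal P$, $n\in\mathbb Z$, lowering weight by $n$, such that
\begin{equation}\label{eq:response}
 \frac d{dt}\Big|_{t=0}p(f\star\psi^v_t)=i\sum_nv_n(L_np)(f).
\end{equation}
The derivation $L_0$ multiplies by the weight, and for $n\ge1$, $L_n$
differentiates in the direction $z^{n+1}f'$. This is \cite[Lemma~F.1]{CHY}. It
is stated there for removable curves with a uniform remainder, so it extends to
$\U$ by Lemma~\ref{lem:surgery}(ii) and density. Put
\[
 \hat L_n=L_n,\qquad \hat L_0=L_0+h,\qquad \hat L_{-n}=L_{-n}+\st_n\qquad(n\ge1).
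\]
These operators satisfy the Virasoro relations \cite{KY,Kirillov}
\begin{equation}\label{eq:vir}
 [\hat L_m,\hat L_n]=(m-n)\hat L_{m+n}+\frac c{12}(m^3-m)\delta_{m+n,0}.
\end{equation}
We need them only when one index is nonnegative. In that case they follow from
the Witt relations for the $L_n$ and \cite[Corollary~F.3]{CHY}.

Write $H=H_{c,h}$. We quote four deterministic facts from \cite{TT,Shen,Cui}.
The first two are collected in \cite[Sections~5--6]{CHY}, and the last is
\cite[Lemma~E.5]{CHY}. The statements about $H$ hold separately for $I^L$ and
$K$, and hence for all $(c,h)$.
\begin{itemize}
\item[(G1)] $\M$ is a topological group and a complex Hilbert manifold. Its
topology is that of $\log a'$ in $H^{1/2}/\mathbb R$, and is finer than the
Teichm\"uller topology. The words fixing $1$ are dense. The velocity at $t=0$ of
$\psi_t^v$, normalized by a left rotation, has norm comparable to
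$(\sum_{n\ge1}n^3|v_n|^2)^{1/2}$.
\item[(G2)] $H$ is continuous on $\M$ and invariant under inversion and under
rotations on either side. For $b\in\M$, the function $a\mapsto H(ab)-H(a)$ is
pluriharmonic on $\M$.
\item[(G3)] A quasisymmetric $a$ is WP if and only if
$\int_\D|Sf_a|^2(1-|z|^2)^2\,d^2z<\infty$.
\item[(G4)] For an analytic diffeomorphism $b$,
$\frac d{dt}\big|_{t=0}H(b\psi^v_t)=\rho_v(f_b)$.
\end{itemize}
For real $u$ put $\|u\|^2=\sum_{n\ge1}n|u_n|^2$. The Lebedev--Milin inequality
\cite[Chapter~5]{Duren} says that
$\log\langle e^{u-\langle u\rangle}\rangle\le\|u\|^2$. For $u=\log a'$ we have
$\T(a^{-1})=\log\langle e^{u-\langle u\rangle}\rangle$. Applying the inequality
to $2u$ gives uniform integrability, so $\T$ is continuous on $\M$. Applying it
to $\pm u$ gives
\begin{equation}\label{eq:LM}
 \log\langle1/a'\rangle\le2\|\log a'\|^2 .
\end{equation}

We now define the whole-plane experiment. Let $(x_t)_{t\in\mathbb R}$ be
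stationary Brownian motion on $\mathbb R/2\pi\mathbb Z$ with variance $\kappa$
per unit time. There is a unique $\U$-valued solution of
\begin{equation}\label{eq:loewner}
 \partial_tf_t(z)=f_t(z)-zf_t'(z)\frac{e^{ix_t}+z}{e^{ix_t}-z},
 \qquad t\in\mathbb R,
\end{equation}
and $f_t$ is a function of $(x_s)_{s\le t}$ \cite[Chapters~4 and~6]{Lawler}. The
domain $e^{-t}f_t(\D)$ is the component of $0$ left by whole-plane SLE$_\kappa$
at time $t$, and $e^{ix_t}$ corresponds to the tip. The process $(f_t,x_t)$ is
stationary. Its law at a fixed time is the measure $P$ on $Y=\U\times S^1$, and
surgery is
\[
 (f,x)\star a=(f\star a,\,a^{-1}(x)).
\]
Rotations preserve $P$.

For the loop experiment, let $\nu_\kappa$ be Zhan's M\"obius-invariant loop
measure \cite{Zhan}, regarded as a measure on traces. Restrict it to loops
$\gamma$ for which $0$ and $\infty$ lie in different components
$\Omega_0,\Omega_\infty$ of the complement. Put $\eta=\partial\Omega_0$ and
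$\kappa_*=\min(\kappa,16/\kappa)$, and note that $c(\kappa_*)=c(\kappa)$. For
$4<\kappa<8$, the outer boundary of an SLE$_\kappa$ loop is distributed as a
constant multiple of the SLE$_{\kappa_*}$ loop measure
\cite[Theorem~1.2]{ACSW}. Applying $z\mapsto1/z$, we see that $\eta$ is a Jordan
curve whose law is a multiple of $\nu_{\kappa_*}$.

Choose conformal maps $f:\D\to\Omega_0$ and $g:\D^*\to\Omega_\infty$ fixing $0$
and $\infty$, with independent uniform $\arg f'(0)$ and $\arg g'(\infty)$. The
resulting measure on triples $(\gamma,f,g)$ is invariant under common
multiplication by $\C^*$. Its restriction to
$\{0\le\log|f'(0)|\le1\}$ is finite, because this holds for $\nu_{\kappa_*}$
\cite[Section~2]{CHY}. It is therefore the product of a Haar measure for $f'(0)$
and a probability measure $P$ on triples normalized by $f'(0)=1$.

Let $Y$ be the space of all triples $(\gamma,f,g)$ such that $\gamma$ is compact
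and nonempty, $f\in\U$, $g$ is univalent on $\D^*$ and fixes $\infty$, and the
sets $\gamma$, $f(\D)$, $g(\D^*)$ are disjoint. We use Hausdorff and locally
uniform convergence. Surgery at $0$ is
\[
 (\gamma,f,g)\star a=(E\gamma,\ f\star a,\ E\circ g).
\]
Let $\iota$ send a triple to $(1/\gamma,\,1/g(1/z),\,1/f(1/z))$, renormalized.
Both $\iota$ and surgery by rotations preserve $P$. Indeed, they preserve the
measure on unnormalized triples, and on each $\C^*$-orbit they act on $f'(0)$ by
a map preserving Haar measure.

Surgery by $b$ at $\infty$ is $y\mapsto\iota((\iota y)\star\check b)$, where
$\check b(z)=1/b(1/z)$. The two surgeries commute, since either order solves the
same Beltrami equation, supported in $f(\D)\cup g(\D^*)$. The curve
$\gamma_{\check b}$ is the mirror image of $\gamma_b$, so $H(\check b)=H(b)$.

It is convenient to split a loop into a welding and a decoration. Let $G$ map
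$\D^*$ conformally onto the exterior of $\eta$, with $G(\infty)=\infty$ and
$G'(\infty)/g'(\infty)>0$. Put
\[
 \sigma=G^{-1}\circ f|_{S^1},\qquad \omega=(G^{-1}\gamma,\ G^{-1}\circ g).
\]
Under $P$, the map $\sigma$ has the SLE$_{\kappa_*}$ welding law of \cite{CHY}.
For $\kappa\le4$ the decoration $\omega$ is constant. The curve $\eta$ is almost
surely conformally removable, and so are its quasiconformal images
\cite[Section~2 and Lemma~E.1]{CHY}. Hence $(\sigma,\omega)$ determines the
triple. Since $E$ is conformal outside $\eta$, surgery at $0$ becomes
\begin{equation}\label{eq:split}
 (\sigma,\omega)\star a=(\sigma\circ a,\ \omega).
\end{equation}

In both experiments, Lemma~\ref{lem:surgery}(ii) shows that $y\mapsto y\star a$
is Borel and that $a\mapsto y\star a$ is continuous on $\M$. From now on
$(Y,P)$ denotes either experiment. For loops $\beta=0$, and terms containing $x$
are omitted.

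\section{Likelihoods along Fourier flows}\label{sec:flow}

Put $\partial_vF(y)=\frac d{dt}\big|_{t=0}F(y\star\psi^v_t)$. The input of this
section is the formula
\begin{equation}\tag{W}\label{eq:W}
 \int\partial_vF\,dP=\int F\,\bigl(\rho_v(f)+\beta v'(x)\bigr)\,dP,
\end{equation}
for every real trigonometric polynomial $v$. In the whole-plane case, $F$ is any
polynomial in the $\alpha_m$, the $\bar\alpha_m$ and $e^{\pm ix}$. For loops,
$F=F_1(\sigma)\Phi(\omega)$, where $\Phi$ is bounded and Borel and $F_1$ lies in
the cylinder algebra $\mathcal C$ of \cite[Section~3]{CHY}. That algebra
consists of the smooth bounded functions of finitely many integrals
$\langle u_1\cdot(u_2\circ\sigma)\rangle$, with $u_1,u_2$ smooth.

For a single flow define
\[
 B_{\psi^v_t}(f)=\int_0^t\rho_v(f\star\psi^v_s)\,ds,
\]
and extend the definition to words by
\begin{equation}\label{eq:cocycle}
 B_{\Psi_1\Psi_2}(f)=B_{\Psi_1}(f)+B_{\Psi_2}(f\star\Psi_1).
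\end{equation}
Note that $B_{R_\theta}=0$.

\begin{lemma}\label{lem:B}
For a word $\Psi$, the function $B_\Psi$ is continuous on $\U$ and depends only
on the map $\Psi$. Moreover:
\begin{enumerate}
\item $B_\Psi(f_a)=H(a\Psi)-H(a)$ for every WP map $a$;
\item $\zeta\mapsto B_\Psi(f^\zeta)$ is harmonic on $\D$ and continuous on
$\overline\D$;
\item $\frac1{2\pi}\int_0^{2\pi}B_\Psi(f\star R_\theta a)\,d\theta=B_\Psi(f_a)$
for every $f\in\U$ and every quasisymmetric $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $B_\Psi(f)$ is a finite sum of time integrals of bounded functions
$\operatorname{Re}p(f\star\Psi_s)$, with $p\in\mathcal P$ and $\Psi_s$ a word.
Continuity, (ii) and (iii) thus follow from Lemma~\ref{lem:surgery}(ii)--(iii).
Integrating (G4) proves (i) for analytic $a$, and continuity extends it to WP
maps. The maps $f_a$ with $a$ analytic include every $f^s$, $0<s<1$, so they are
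dense in $\U$. Hence (i) determines $B_\Psi$ from $\Psi$.
\end{proof}

\begin{proposition}\label{prop:density}
Assume \eqref{eq:W}. For every word $\Psi$ we have $P\star\Psi=r_\Psi P$, where
\begin{equation}\label{eq:density}
 \log r_\Psi(y)=-B_{\Psi^{-1}}(f)+\beta\log\Psi'(x).
\end{equation}
In particular $\log r_\Psi$ is bounded.
\end{proposition}
\begin{proof}
By \eqref{eq:cocycle} and the chain rule, it suffices to treat $\Psi=\psi^v_t$.
Write $\varrho=\rho_v(f)+\beta v'(x)$. Since
$\frac d{ds}\log(\psi^v_s)'=v'\circ\psi^v_s$, the claim is
\begin{equation}\label{eq:flowdensity}
 \frac{d(P\star\psi^v_t)}{dP}(y)=\exp\int_0^t\varrho(y\star\psi^v_{-s})\,ds .
\end{equation}

In the whole-plane case, fix a polynomial $F$ and set
\[
 F_t(y)=F(y\star\psi^v_t)\exp\Bigl\{-\int_0^t\varrho(y\star\psi^v_s)\,ds\Bigr\}.
\]
By Lemma~\ref{lem:surgery}(iv), $t\mapsto F_t(y)$ extends holomorphically to a
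disc about $0$, with radius and bound independent of $y$. The flow property
gives the same about every real $t$. Thus $t\mapsto\int F_t\,dP$ is
real-analytic on $\mathbb R$. By \eqref{eq:response}, $\partial_v-\varrho$
preserves polynomials, and the $k$th derivative at $t=0$ is
$\int(\partial_v-\varrho)^kF\,dP$. This vanishes for $k\ge1$ by \eqref{eq:W}.
Hence $\int F_t\,dP=\int F\,dP$ for all $t$. Polynomials are dense in $C(Y)$,
so \eqref{eq:flowdensity} follows.

For loops, take $\Phi\ge0$ with positive mean, and let $P^\Phi$ be the
normalized law of $\sigma$ under $\Phi(\omega)P$. By \cite[Lemma~3.2]{CHY}, any
probability measure on circle homeomorphisms that satisfies \eqref{eq:W} on
$\mathcal C$ satisfies \eqref{eq:flowdensity}. So $P^\Phi$ does, with a density
that does not depend on $\Phi$. By \eqref{eq:split}, the joint law of
$(\sigma,\omega)$ satisfies \eqref{eq:flowdensity}. This pair determines $y$ on
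a set carrying both $P$ and $P\star\psi^v_t$, which finishes the proof.
\end{proof}

\section{Integration by parts}\label{sec:ibp}

\begin{theorem}\label{thm:W}
Formula \eqref{eq:W} holds for whole-plane SLE with $0<\kappa<\infty$, and for
loops with $0<\kappa<8$.
\end{theorem}

We begin with whole-plane SLE. For $p,q\in\mathcal P$ homogeneous of weights
$k,l$, put
\[
 M(p,q)=\E\bigl[p(f)\overline{q(f)}\,e^{i(k-l)x}\bigr],
\]
and extend $M$ to a sesquilinear form. By rotation invariance,
$\E[p\bar qe^{ijx}]=0$ for $j\ne k-l$. Equation \eqref{eq:loewner} gives
\[
 \frac d{dt}p(f_t)=-\Bigl(L_0p+2\sum_{m\ge1}e^{-imx_t}L_mp\Bigr)(f_t).
\]
Apply It\^o's formula to $p\bar qe^{i(k-l)x}$ and take expectations.
Stationarity yields
\begin{equation}\label{eq:recursion}
 \Bigl(\frac\kappa2(k-l)^2+k+l\Bigr)M(p,q)
 +2\sum_{m\ge1}\bigl(M(L_mp,q)+M(p,L_mq)\bigr)=0 .
\end{equation}
The sums are finite, because $L_m$ lowers weight by $m$.

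\begin{lemma}\label{lem:primary}
Let $\Delta=1-\beta=-\frac{\kappa+6}{2\kappa}$. For $n\ge1$ and $p,q$ of weights
$k,l$,
\begin{equation}\label{eq:primary}
 M(p,\hat L_{-n}q)-M(L_np,q)=(l-k+n\Delta)\,M(p,q).
\end{equation}
\end{lemma}
\begin{proof}
Define operators on sesquilinear forms $X$ by
\[
 (\ell_jX)(p,q)=X(p,\hat L_{-j}q),\qquad (r_jX)(p,q)=X(\hat L_jp,q),\qquad
 d_j=\ell_j-r_j .
\]
The $\ell_i$ commute with the $r_j$. By \eqref{eq:vir},
\[
 [\ell_i,\ell_j]=(i-j)\ell_{i+j}+\frac c{12}(i^3-i)\delta_{i+j,0},\qquad
 [r_i,r_j]=(j-i)r_{i+j}\quad(i,j\ge0).
\]
At weights $(k,l)$, the operator $d_0$ is multiplication by $l-k$. Therefore
\eqref{eq:recursion} reads $\N M=0$, where
\[
 \N=\frac\kappa2d_0^2+\N_1,\qquad
 \N_1=\ell_0+r_0-2h+2\sum_{m\ge1}(\ell_{-m}+r_m).
\]
We must show that $e_nM=0$, where $e_n=d_n-d_0-n\Delta$.

For $n\ge0$ the commutation relations give
\[
 [d_n,\N_1]=n\ell_n+nr_n
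 +2\sum_{m\ge1}\bigl((n+m)\ell_{n-m}+(n-m)r_{n+m}\bigr)+\frac c6(n^3-n).
\]
Let $n\ge1$ and subtract the case $n=0$. Every $\ell_j$ with $j<0$, and every
$r_j$ with $j>n$, then has coefficient $4n$. Collecting the remaining terms,
\[
 [e_n,\N_1]=2n\N_1+2nd_0+nd_n+2\sum_{j=1}^{n-1}(2n-j)d_j+4nh+\frac c6(n^3-n).
\]
Since $[d_n,d_0]=nd_n$, we also have
\[
 \Bigl[e_n,\frac\kappa2d_0^2\Bigr]
 =2n\cdot\frac\kappa2d_0^2+\kappa n\,d_0(d_n-d_0)+\frac\kappa2n^2d_n .
\]
Add these two identities and substitute $d_j=e_j+d_0+j\Delta$. With
\[
 2\sum_{j=1}^{n-1}(2n-j)=3n(n-1),\qquad
 2\sum_{j=1}^{n-1}j(2n-j)=\frac{4n^3-3n^2-n}3,
\]
the result is
\begin{align}
 [e_n,\N]={}&2n\N+\Bigl(\kappa nd_0+\frac\kappa2n^2+n\Bigr)e_n
  +2\sum_{j=1}^{n-1}(2n-j)e_j\notag\\
 &+n^2\Bigl(\kappa\Delta+\frac\kappa2+3\Bigr)d_0
  +\frac{n^3}6\bigl(c+(3\kappa+8)\Delta\bigr)
  +n\Bigl(4h-\frac c6-\frac\Delta3\Bigr).\label{eq:comm}
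\end{align}
The three brackets in the second line vanish for our values of $\Delta$, $c$ and
$h$.

We argue by induction on $n$. Suppose $e_jM=0$ for $1\le j<n$, and put $X=e_nM$.
Applying \eqref{eq:comm} to $M$ and using $\N M=0$ gives
$(\N+\kappa nd_0+\frac\kappa2n^2+n)X=0$. At weights $(k,l)$ this says
\[
 \Bigl(\frac\kappa2(l-k+n)^2+k+l+n\Bigr)X(p,q)
 +2\sum_{m\ge1}\bigl(X(L_mp,q)+X(p,L_mq)\bigr)=0 .
\]
The first coefficient is strictly positive, and the other terms have smaller
total weight. Induction on $k+l$ gives $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W} for whole-plane SLE]
Extend both sides of \eqref{eq:W} complex-linearly in $v$. Constant $v$ is
covered by rotation invariance. By complex conjugation it remains to treat
$v=e^{in\theta}$ with $n\ge1$, for which $\rho_v=i\bar\st_n$. Let
$F=p\bar qe^{ijx}$, with $p,q$ of weights $k,l$. By \eqref{eq:response},
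\[
 \partial_vF=i\bigl((L_np)\bar q-p\,\overline{L_{-n}q}-je^{inx}p\bar q\bigr)e^{ijx}.
\]
Both sides of \eqref{eq:W} vanish unless $j=k-l-n$. For this $j$,
Lemma~\ref{lem:primary} gives
\begin{align*}
 \E[\partial_vF]&=iM(L_np,q)-iM(p,L_{-n}q)-ijM(p,q)\\
 &=iM(p,\st_nq)+in(1-\Delta)M(p,q)
 =\E\bigl[F\,(i\bar\st_n+\beta v'(x))\bigr].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W} for loops]
For $\kappa\le4$ this is \cite[Theorem~4.1]{CHY}. Let $4<\kappa<8$, and let
$\Phi\ge0$ be bounded and Borel. Normalize $f'(0)>0$ and write
$\vartheta=\arg g'(\infty)$. Let $N$ be the image of
$\Phi(\omega)\,\nu_\kappa(d\gamma)\,d\vartheta$ under
$(\gamma,\vartheta)\mapsto(\eta,\vartheta)$. By duality, $N$ has a bounded
density with respect to $\nu_{\kappa_*}\otimes d\vartheta$, constant if
$\Phi=1$.

The proof of \cite[Theorem~4.1]{CHY} uses three properties of the measure
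$\nu_{\kappa_*}\otimes d\vartheta$. We state them for $N$.
\begin{itemize}
\item[(a)] $N$ is invariant under dilations of $\eta$. This is used in
\cite[Proposition~4.6]{CHY}.
\item[(b)] The law of $\sigma$ obtained from $N$ modulo dilations is invariant
under right rotations. This is used in the final assembly of that proof.
\item[(c)] Let $\phi_t$ be the flow of $-\lambda\xi^{1-j}\partial_\xi$, where
$j\ge1$ and $\lambda\in\{1,i\}$. Let $\Xi$ be bounded and Borel, and vanish
unless the log conformal radius of $\eta$ lies in a fixed compact interval. Then
for small $t$,
\[
 \int\Xi(\eta,\vartheta)\,dN
 =\int\Xi(\phi_t\eta,\vartheta)\,e^{-\frac{26-c}2A_t(\eta)}\,dN .
\]
Here $A_t=0$ if $j=1$, and otherwise
$A_t(\eta)=\Lambda^*(\phi_t\eta,(\phi_tV)^c)-\Lambda^*(\eta,V^c)$. The set $V$ is
the exterior of a sufficiently small disc about $0$, and $\Lambda^*$ is the
normalized mass of Brownian loops meeting two sets. Differentiating this
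identity gives \cite[Proposition~4.3]{CHY}.
\end{itemize}
The other steps of that proof are dominated convergence and pointwise identities
in $(\eta,\vartheta)$, namely \cite[Proposition~4.5, Lemmas~4.2, 4.7, 4.8
and~D.2]{CHY}. They apply to any measure with a bounded density. So (a)--(c) for
$N$ imply \eqref{eq:W} for $F_1(\sigma)\Phi(\omega)$.

Property (a) holds because dilations preserve $\nu_\kappa$ and do not change
$\omega$. Property (b) follows from $P\star R_\theta=P$ and \eqref{eq:split}.

For (c), the map $\phi_t$ is conformal near the closed exterior of $\eta$, which
contains $\gamma$, and $\phi_t(\xi)=\xi+O(1)$ at infinity. Replacing $\gamma$ by
$\phi_t\gamma$ at fixed $\vartheta$ therefore replaces $(\eta,G,g)$ by
$(\phi_t\eta,\phi_t\circ G,\phi_t\circ g)$. In particular $\omega$ is unchanged.
For $j=1$, (c) now follows from translation invariance of the loop measure.

For $j\ge2$ we use \cite[Theorem~5.1]{Zhan}, which holds for $0<\kappa<8$. It
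says that for a constant $\tau=\tau(\kappa)$ the measures
$\mathbf 1_{\gamma\subset V}\,e^{\tau\Lambda^*(\gamma,V^c)}\nu_\kappa(d\gamma)$
are conformally invariant. If $V^c\subset\Omega_0$, a Brownian loop meeting
$V^c$ meets $\gamma$ exactly when it meets $\eta$. Hence
$\Lambda^*(\gamma,V^c)=\Lambda^*(\eta,V^c)$, and the same holds after applying
$\phi_t$. This proves (c) for every $\Phi$, with the factor
$e^{-\tau A_t(\eta)}$. For $\Phi=1$, (c) also holds with the stated factor,
because $N$ is then a multiple of $\nu_{\kappa_*}\otimes d\vartheta$. Both
factors are functions of $\eta$, so they agree almost everywhere. Thus (c) holds
as stated for every $\Phi$.
\end{proof}

\section{Relative entropy equals the action}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Write $\mathcal E(a)=\Ent(Q\star a|P)$. Neither $\mathcal E(a)$ nor $\A(a)$
changes when $a$ is replaced by $R_\theta a$, so we may assume $a(1)=1$.

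\emph{Step 1 (composition with a word).} Let $\Psi$ be a word. Since
$\log r_\Psi$ is bounded, and entropy is invariant under Borel isomorphisms,
\[
 \mathcal E(a)=\Ent(Q\star a\,|\,P\star\Psi)+\int\log r_\Psi\,d(Q\star a)
 =\mathcal E(a\Psi^{-1})+\int\log r_\Psi(y\star a)\,dQ(y).
\]
In the last integral we may replace $y$ by $y\star R_\theta$ and average over
$\theta$. Then $x$ becomes uniform, and \eqref{eq:density} with
Lemma~\ref{lem:B}(iii) gives
\begin{equation}\label{eq:step}
 \mathcal E(a)=\mathcal E(a\Psi^{-1})-B_{\Psi^{-1}}(f_a)
 +\beta\langle\log\Psi'\circ a^{-1}\rangle .
\end{equation}
This holds in $[0,\infty]$ for every quasisymmetric $a$.

\emph{Step 2 (WP maps).} If $a$ is WP, the chain rule gives
$\langle\log\Psi'\circ a^{-1}\rangle=\T(a)-\T(a\Psi^{-1})$. By
Lemma~\ref{lem:B}(i), equation \eqref{eq:step} then says that
$\Gamma=\mathcal E-\A$ satisfies $\Gamma(a)=\Gamma(a\Psi^{-1})$.

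The function $\Gamma$ is lower semicontinuous on $\M$. Indeed, $\A$ is
continuous, $a\mapsto Q\star a$ is weakly continuous, and relative entropy is
weakly lower semicontinuous. Choose words $\Psi_j\in\M$ with $\Psi_j\to a$. Then
$a\Psi_j^{-1}\to\id$, and
\[
 \Gamma(a)\le\liminf_j\Gamma(\Psi_j)=\Gamma(\id)
 \le\liminf_j\Gamma(a\Psi_j^{-1})=\Gamma(a).
\]
Since $\Gamma(\id)=\Ent(Q|P)$, the theorem holds for WP maps.

\emph{Step 3 (finite entropy forces $a$ to be WP).} Suppose that $a$ is
quasisymmetric and $\mathcal E(a)<\infty$. In the whole-plane case, the law of
$x$ under $Q\star a$ is the image of the uniform law under $a^{-1}$. Its entropy
relative to the uniform law is at most $\mathcal E(a)$. The Donsker--Varadhan
inequality and \eqref{eq:LM} give
\[
 -\langle\log\Psi'\circ a^{-1}\rangle\le\mathcal E(a)+2\|\log\Psi'\|^2 .
\]
In both experiments, \eqref{eq:step} therefore yields a constant $C$ such that
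\[
 -B_{\Psi^{-1}}(f_a)\le C\qquad\text{for all words $\Psi$ with }\|\log\Psi'\|<1 .
\]
This set of words is stable under $\Psi\mapsto\Psi R_{-\theta}$. By
\eqref{eq:cocycle},
$B_{(\Psi R_{-\theta})^{-1}}(f_a)=B_{\Psi^{-1}}(f_a\star R_\theta)$. So
Lemma~\ref{lem:B}(ii) and the maximum principle give
$-B_{\Psi^{-1}}(f_a^s)\le C$ for $0<s<1$.

Fix $s$, and let $b\in\M$ be the analytic diffeomorphism with $f_b=f_a^s$. By
(G2), the function
\[
 J(\Psi)=H(b)+H(\Psi)-H(\Psi b^{-1})=H(b)+H(\Psi)-H(b\Psi^{-1})
\]
is pluriharmonic on $\M$ and vanishes at the identity. For words, it equals
$H(\Psi)-B_{\Psi^{-1}}(f_b)$. In a holomorphic chart, choose a ball about the
identity, independent of $s$, on which $H\le1$ and $\|\log\Psi'\|<1$. Words are
dense in this ball, so $J\le C+1$ on it. Harnack's inequality for $C+1-J$ on
complex lines through the centre bounds the norm of $dJ(\id)$ independently of
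$s$.

By (G4), the derivative of $J$ along $\psi^v_t$ at $t=0$ is $\rho_v(f_b)$. With
(G1) we obtain
\[
 |\rho_v(f_a^s)|\le C'\Bigl(\sum_{n\ge1}n^3|v_n|^2\Bigr)^{1/2}
\]
for all $v$ and $s$. Optimize over $v$, use $\st_n(f_a^s)=s^n\st_n(f_a)$, and let
$s\uparrow1$. This gives $\sum_nn^{-3}|\st_n(f_a)|^2<\infty$. Equivalently,
$\sum_n\st_n(f_a)z^n$ belongs to $L^2(\D,(1-|z|^2)^2d^2z)$.

The function $(zf_a'/f_a)^2$ also belongs to this space. Indeed $|z/f_a|\le4$,
and $f_a$ is bounded, so $(1-|z|^2)|f_a'|$ is bounded and
$\int_\D|f_a'|^2<\infty$. Since $c>0$, it follows that $Sf_a$ belongs to the
same space. By (G3), $a$ is WP. Hence both sides of the theorem are infinite
when $a$ is not WP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (ii), take $Q=P$ in Theorem~\ref{thm:add}. The reverse entropy is
$\Ent(P|P\star a)=\Ent(P\star a^{-1}|P)$, and $H(a^{-1})=H(a)$.

For (i), take $Q=P_{\id,b}$. The two surgeries commute, so $Q$ is invariant under
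rotations at $0$. Theorem~\ref{thm:add} gives
\[
 \Ent(P_{a,b}|P)=\Ent(P_{\id,b}|P)+H(a).
\]
Since $\iota$ preserves $P$, the first term on the right is
$\Ent(P\star\check b|P)=H(\check b)=H(b)$. The reverse entropy is
$\Ent(P_{a^{-1},b^{-1}}|P)$, which has the same value. In both parts, finite
entropy in the two directions implies equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A law is invariant under all $a^{-1}R_\theta a$ exactly when it equals
$Q\star a$ with $Q$ rotation invariant. Its entropy is then
$\Ent(Q|P)+\A(a)$, which proves (i). For (ii), expand the constants in powers of
$\kappa$ and use the formula of \cite{VW} recalled in the introduction.
\end{proof}

\section{On the values of the constants}\label{sec:constants}

\begin{remark}[The central charge]
In \cite[Remark~7.1]{CHY} it is pointed out that, for loops, the value of $c$
rests on a normalization of the Brownian loop measure. No such normalization
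enters Theorem~\ref{thm:main}(ii). There $\Delta$, $c$ and $h$ are the unique
numbers for which the second line of \eqref{eq:comm} vanishes, and $c$ comes out
equal to the loop value. We do not claim that this gives a second proof of the
loop value.

The first two cases of \eqref{eq:primary} can be checked by hand. Recursion
\eqref{eq:recursion} gives
\[
 M(\alpha_1,1)=\frac{-4}{\kappa+2},\qquad
 M(\alpha_1^2,1)=\frac8{(\kappa+1)(\kappa+2)},\qquad
 M(\alpha_2,1)=\frac{6-\kappa}{(\kappa+1)(\kappa+2)}.
\]
Since $\st_1=2h\alpha_1$ and
$\st_2=\frac c2(\alpha_2-\alpha_1^2)+h(4\alpha_2-\alpha_1^2)$, we find
$M(\st_1,1)=\Delta$ and $M(\st_2,1)=2\Delta$, as required.
\end{remark}

\begin{remark}[M\"obius maps]
Let $\Psi$ be a disc automorphism with $\Psi(z)=0$. For whole-plane SLE,
\eqref{eq:density} becomes
\[
 r_\Psi=\bigl((1-|z|^2)|f'(z)|\bigr)^{2h}
 \Bigl(\frac{1-|z|^2}{|e^{ix}-z|^2}\Bigr)^{\beta},
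\]
and the entropy is $-\frac{(\kappa+2)(\kappa+18)}{8\kappa}\log(1-|z|^2)$. The
conditional mean of $r_\Psi$ given $x$ must be $\Psi'(x)$. Therefore
\[
 \E\bigl[\,|f'(z)|^{(\kappa+2)(\kappa+6)/(8\kappa)}\,\big|\,x=0\bigr]
 =\frac{|1-z|^{(\kappa+6)/\kappa}}{(1-|z|^2)^{(\kappa+6)^2/(8\kappa)}}.
\]
This is the known closed form for the derivative moment of whole-plane SLE at
its integrable exponent \cite{DNNZ,LY}, which confirms $h$ and $\beta$
independently.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:surgery}}\label{app}

We use two standard properties of normalized solutions of the Beltrami equation
\cite{Ahlfors}. They converge uniformly on the sphere when the coefficients
converge almost everywhere with a common bound below one. They depend
holomorphically on a parameter when the coefficients do.

(i) Let $w_1,w_2$ be two extensions, with corresponding maps $E_1,E_2$. The
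quasiconformal map $w_1\circ w_2^{-1}$ is the identity on the circle, so it moves
points a bounded hyperbolic distance. Hence
$u=f\circ w_1\circ w_2^{-1}\circ f^{-1}$, extended by the identity off $f(\D)$,
is a homeomorphism of the sphere. By Rickman's lemma \cite[Chapter~I,
Lemma~2]{DH}, $u$ is quasiconformal, and $\bar\partial u=0$ almost everywhere
off $f(\D)$. Thus $E_1\circ u$ has the properties that define $E_2$, so the two
maps are equal. This proves independence of $w$. Composing two surgeries gives a
map with the defining properties for $ab$, so $\star$ is an action. The last two
formulas follow directly from the definition.

(ii) For analytic $a$, choose $w$ smooth and conformal near the circle. The
coefficient $\mu$ of $w^{-1}$ is then smooth with compact support in $\D$. Its
push-forward by $f$ is pointwise continuous in $f$, which proves the first
claim.

For general $a$, let $w_r^{-1}$ be the quasiconformal self-map of $\D$ with
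coefficient $\mu\mathbf 1_{|z|<r}$ that agrees with $w^{-1}$ at $0$ and $1$. By
reflection, the boundary map $a_r$ of $w_r$ is an analytic diffeomorphism. As
$r\uparrow1$, the coefficients and their push-forwards converge almost
everywhere. So $w_r\to w$, $E_r\to E$ and $f\star a_r\to f\star a$.

If $a_j\to a$ in $\M$, then by (G1) the maps $a^{-1}a_j$ have extensions fixing
$0$ that tend to the identity, with Beltrami coefficients tending to zero in
$L^\infty$. Their surgery maps on $f\star a$ tend to the identity, which proves
the last claim.

(iii) For analytic $a$, holomorphy on $\D$ is \cite[Lemma~E.4]{CHY}, applied to
the family $f^\zeta$. Continuity on $\overline\D$ follows from (ii). The
mean-value property and $f^0\star a=f_a$ give the integral formula. For general
$a$, apply it to $a_r$ and use bounded convergence.

(iv) The flow $\psi^v_t$ is the restriction to the circle of the flow of the
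holomorphic field $iz\sum v_nz^n$. For small complex $t$, that flow is jointly
holomorphic on $\frac18<|z|<2$. Let $\chi$ be smooth, equal to $0$ on
$[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
\[
 \Theta_t(z)=z+\chi(|z|)\bigl(\psi^v_{-t}(z)-z\bigr).
\]
For $|t|<\varepsilon$, with $\varepsilon$ small, the coefficient $\mu_t$ of
$\Theta_t$ is holomorphic in $t$, bounded by $\frac12$, and supported in
$\frac14\le|z|\le\frac12$. Let $E_t$ fix $0,1,\infty$ and have as coefficient the
push-forward of $\mu_t$ by $f$. Then $E_t\circ f/E_t'(0)$ is holomorphic in $t$,
and it is a normalized univalent map on $|z|<\frac14$. Its Taylor coefficients
are therefore bounded independently of $f$ and $t$. For real $t$, the map
$w=\Theta_t^{-1}$ extends $\psi^v_t$ and is the identity on $|z|<\frac14$. So on
that disc $E_t\circ f/E_t'(0)=f\star\psi^v_t$. \qed

\begin{thebibliography}{99}\small
\bibitem{Ahlfors} L.~Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd
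ed., AMS, 2006.
\bibitem{ACSW} M.~Ang, G.~Cai, X.~Sun, B.~Wu, SLE loop measure and Liouville
quantum gravity, arXiv:2409.16547.
\bibitem{APW} M.~Ang, M.~Park, Y.~Wang, Large deviations of radial SLE$_\infty$,
\emph{Electron. J. Probab.} 25 (2020).
\bibitem{BB} M.~Bauer, D.~Bernard, Conformal field theories of stochastic Loewner
evolutions, \emph{Comm. Math. Phys.} 239 (2003).
\bibitem{BJ} G.~Baverez, A.~Jego, preprint on the SLE welding measure (2025),
Theorem~1.2 and Corollary~1.3; see the account in \cite{CHY}.
\bibitem{Cai} C.~Cai, Closed response calculus for SLE weldings and
Weil--Petersson K\"ahler geometry, arXiv:2609.29195.
\bibitem{CHY} G.~Cho, V.~O.~Healey, J.~Yum, Relative entropy and K\"ahler geometry
of SLE weldings, arXiv:2611.35216.
\bibitem{Cui} G.~Cui, Integrably asymptotic affine homeomorphisms of the circle
and Teichm\"uller spaces, \emph{Sci. China Ser. A} 43 (2000).
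\bibitem{DH} A.~Douady, J.~H.~Hubbard, On the dynamics of polynomial-like
mappings, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985).
\bibitem{DNNZ} B.~Duplantier, C.~Nguyen, N.~Nguyen, M.~Zinsmeister, The
coefficient problem and multifractality of whole-plane SLE and LLE, \emph{Ann.
Henri Poincar\'e} 16 (2015).
\bibitem{Duren} P.~Duren, \emph{Univalent functions}, Springer, 1983.
\bibitem{Fan} S.~Fan, Cameron--Martin theorem for SLE welding measures,
arXiv:2611.24875.
\bibitem{FS} S.~Fan, J.~Sung, Quasi-invariance for SLE welding measures,
arXiv:2502.15669.
\bibitem{Kirillov} A.~A.~Kirillov, Geometric approach to discrete series of
unirreps for Vir, \emph{J. Math. Pures Appl.} 77 (1998).
\bibitem{KY} A.~A.~Kirillov, D.~V.~Yuriev, Representations of the Virasoro algebra
by the orbit method, \emph{J. Geom. Phys.} 5 (1988).
\bibitem{Lawler} G.~F.~Lawler, \emph{Conformally invariant processes in the
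plane}, AMS, 2005.
\bibitem{LY} I.~Loutsenko, O.~Yermolayeva, On exact multi-fractal spectrum of the
whole-plane SLE, arXiv:1203.2756.
\bibitem{Qian} W.~Qian, Conditioning a Brownian loop-soup cluster on a portion of
its boundary, arXiv:1610.09343.
\bibitem{RZ} S.~Rohde, D.~Zhan, Backward SLE and the symmetry of the welding,
\emph{Probab. Theory Related Fields} 164 (2016).
\bibitem{Shen} Y.~Shen, Weil--Petersson Teichm\"uller space, \emph{Amer. J. Math.}
140 (2018).
\bibitem{TT} L.~A.~Takhtajan, L.-P.~Teo, Weil--Petersson metric on the universal
Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).
\bibitem{VW} F.~Viklund, Y.~Wang, The Loewner--Kufarev energy and foliations by
Weil--Petersson quasicircles, \emph{Proc. Lond. Math. Soc.} 128 (2024).
\bibitem{Wang} Y.~Wang, Equivalent descriptions of the Loewner energy,
\emph{Invent. Math.} 218 (2019).
\bibitem{Zhan} D.~Zhan, SLE loop measures, \emph{Probab. Theory Related Fields}
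179 (2021).
\end{thebibliography}
\end{document}
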